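# Stable oscillons and decorated kinks from nearest pattern interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeong, Moon and Ko found by simulation that a simple nonlocal map reproduces many patterns of vibrated granular layers. We analyze this map in the plane without approximation. We prove that it has asymptotically stable oscillons, oscillon chains and stripes throughout an explicit hysteresis interval that reaches the instability of the flat layer. Just inside the bistable regime it has stable decorated kinks, and a quench turns them into oscillon chains. We also find an exact Lyapunov functional for the original model with arbitrary monotone coupling. Two conclusions drawn from the simulations need correction: linear coupling supports no oscillons on a stable flat layer, and stripes have no long-wave skew-varicose instability.

---

A thin granular layer on a vibrating plate forms patterns that repeat after two periods of the drive. They include isolated peaks called oscillons and chains of such peaks [1], stripes with secondary instabilities like those of convection rolls [2], and kinks between flat domains, often decorated with a periodic row of undulations [3].

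Order parameter equations [4,5] and continuum coupled maps [6] reproduce much of this, but the evidence for stable localized states is mainly numerical. In the local equation of Ref. [5], moreover, decorations keep growing into labyrinths. Proofs are available for the existence of small planar oscillons in a forced Ginzburg–Landau equation [7], for steady localized states on weakly coupled lattices [8], and, with computer assistance at individual parameter values, for steady Swift–Hohenberg patterns [9]. For nonlocal maps, Ref. [10] treats steady one-dimensional fronts of an order-preserving system. We know of no proof that a planar continuum model of a vibrated layer has stable large-amplitude oscillons or stable decorated kinks.

We give such proofs for the nearest pattern interaction model of Jeong and Moon [11], as extended by Jeong, Moon and Ko [12]. The main idea is that a saddle point of an auxiliary energy can be turned into an attractor of the map, because jumps in the profile are pinned. Such pinning is known from nonlocal models of phase transitions [13].

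We first fix notation. Measure heights in units of the saturation height $h_0$ and lengths in units of the excitation size $R$. The map of Ref. [12] is

$$u_{n+1}=M(u_n)=S\big(\beta[u_n-\Gamma(Lu_n)]\big),\qquad L=1-K. \tag{1}$$

Here $Ku(\mathbf r)$ is the average of $u$ over $1\le|\mathbf r'-\mathbf r|\le3$, the function $S$ clips to $[-1,1]$, and $\beta>0$ is the slope of the local map $F$. States are measurable functions of $\mathbf r=(x,y)$ with $|u|\le1$. The coupling $\Gamma(\xi)=\alpha G(h_0\xi)/h_0$ is smooth and odd with $\Gamma'>0$, and is extended if necessary so that its range is $\mathbb R$. The two main choices are

$$\Gamma(\xi)=a\tan(\pi\xi/4),\quad a=\alpha/h_0,\qquad\text{and}\qquad \Gamma(\xi)=\alpha\xi. \tag{2}$$

The Fourier symbol of $K$ is $\hat K(k)=[3J_1(3k)-J_1(k)]/(4k)$. Its minimum $-\kappa$ satisfies

$$0.233<\kappa<0.237. \tag{3}$$

Indeed, $\hat K>-1/8$ for $k\le1.2$, where $J_1(3k)\ge0$ and $J_1(k)\le k/2$. For $k\ge1.8$, the bounds $-0.347<J_1<0.582$ give $\hat K>-0.226$. At $k=1.2,1.3,\dots,1.8$, Bessel tables give $-\hat K=0.044$, $0.116$, $0.171$, $0.209$, $0.229$, $0.2337$, $0.225$. Since $|\hat K''|\le5/2$, linear interpolation errs by less than $0.0032$.

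Thus $0\le L\le1+\kappa$ on $L^2$. We write

$$\mathcal E(f)=\tfrac12\iint K(\mathbf r-\mathbf r')[f(\mathbf r)-f(\mathbf r')]^2,$$

which equals $\langle f,Lf\rangle$ for $f\in L^2$. Periodic functions are integrated over one period. We call a cycle *stable* if it attracts a sup-norm neighborhood exponentially fast, with no symmetry or decay required of the perturbation.

We begin with *alternating states*, $M(U)=-U$. By Eq. (1), these are the solutions of

$$-KU=\phi(U)\ \text{ where }|U|<1,\qquad -U\,KU\ge\phi(1)\ \text{ where }|U|=1, \tag{4}$$

with $\phi(u)=\Gamma^{-1}((1+1/\beta)u)-u$. For the tangent coupling,

$$\phi(u)=\frac4\pi\arctan\frac u\lambda-u,\qquad \lambda=\frac{\alpha\beta}{h_0(1+\beta)}. \tag{5}$$

The two control parameters enter only through $\lambda$. Put $\lambda_T=4/[\pi(1+\kappa)]\approx1.03$ and $k_0=1.7$, and call $Z=\{|U|=1\}$ the *core*.

**Result I.** *For the tangent coupling and every $\lambda$ with*

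$$5/6\le\lambda<\lambda_T, \tag{6}$$

*there are alternating states of three kinds, each with a core of positive area:*

*(i) an oscillon, radial and exponentially decaying;*

*(ii) a chain, with $U(x,y+\pi/k_0)=-U(x,y)$, exponentially decaying in $x$;*

*(iii) stripes, with $U(y+\pi/k_0)=-U(y)$.*

*They are stable for every $\beta<1$. So is a state close to any sufficiently sparse arrangement of oscillons with arbitrary signs. At $\beta=1$ they attract all perturbations that are small in $L^2\cap L^\infty$.*

*For $\lambda>\lambda_T$ the state $u=0$ is linearly unstable. For $\lambda\le0.68$ no nonzero alternating state is square integrable over the plane or over a period.*

The last two claims are immediate. The lowest multiplier of $u=0$ is $\beta-(1+\beta)\lambda/\lambda_T$. Since $\phi$ is concave on $[0,1]$, Eq. (4) gives $\phi(1)\|U\|_2^2\le-\langle U,KU\rangle\le\kappa\|U\|_2^2$, while $\phi(1)>0.239$ for $\lambda\le0.68$. The rest takes six steps.

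*(a) From mean-square to uniform decay.* Let $f_{n+1}=A_nf_n+B_nKf_n$, where $f_0$ and the coefficients vanish outside a set $\Omega$, $|A_n|\le\rho<1$, and the $B_n$ are uniformly bounded. Suppose each step has norm at most $\rho$ in $L^2(\Omega,d^2r/D)$, where $D$ and $1/D$ are positive and bounded. Then

$$\|f_n\|_\infty\le C(n+1)^2\rho^n\|f_0\|_\infty, \tag{7}$$

with $C$ independent of $\Omega$. To see this, note that $Kf_n(\mathbf r)$ depends only on $f_0$ within distance $3(n+1)$ of $\mathbf r$. Cutting $f_0$ off there and using Cauchy–Schwarz gives $|Kf_n|\le C(n+1)\rho^n\|f_0\|_\infty$. Summing the recursion gives Eq. (7).

*(b) Approximate solutions lie near attractors.* Fix $\beta<1$, $0<m<1$ and $t$ with

$$\phi'(m)>\kappa,\qquad t>\phi(1). \tag{8}$$

Suppose that $V$ takes values in $[-m,m]\cup\{\pm1\}$ and satisfies

$$|KV+\phi(V)|\le\delta\ \text{ on }\Omega=\{|V|\le m\},\qquad -V\,KV\ge t-\delta\ \text{ elsewhere}. \tag{9}$$

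We claim that for small $\delta$ there is a stable alternating state $U=V+O(\delta)$ with the same core. The constants do not depend on $V$.

Since $t>\phi(1)$, the clipping on the core is strict. So $-M(V+f)=V$ there for all small $f$, and after one step the perturbation is supported in $\Omega$. On $\Omega$ there is no clipping, and

$$-M(V+f)-V=e-Jf+Q(f),\qquad J=\beta\,1_\Omega(1-DL),\qquad D=\frac{1+1/\beta}{1+\phi'(V)}. \tag{10}$$

Here $e=O(\delta)$, $Q(0)=0$, and $Q$ has Lipschitz constant $O(\delta+\|f\|_\infty)$.

The operator $J$ is self-adjoint in $L^2(\Omega,d^2r/D)$. Both its spectrum and its local coefficient $\beta(1-D)$ lie in

$$\Big[\beta-(1+\beta)\frac{1+\kappa}{1+\phi'(m)},\ \beta\Big]\subset(-1,1). \tag{11}$$

Hence Eq. (7) applies to $J^n$. For $\rho<\rho_1<1$, the map (10) contracts a small ball in the equivalent norm $\sum_n\rho_1^{-n}\|J^nf\|_\infty$. This proves the claim.

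The iterates $(-M)^nV$ converge exponentially and keep the symmetries of $V$, and their support spreads by at most 3 per step. So $U$ decays exponentially away from the support of $V$.

The state $U$ itself satisfies Eq. (9) with $\delta=0$ and slightly changed $m,t$. That condition involves only $\lambda$, so $U$ is stable for every $\beta<1$. A sum of translates of $\pm V$ with supports more than 6 apart also satisfies Eq. (9), which gives the sparse arrangements. It remains to construct $V$.

*(c) Choice of $m$.* On the interval (6) we have $\kappa<\phi'(0)<0.53$. We show that Eq. (8) can be met with $t=\phi(m)<0.116$. If $\lambda\ge1$, then $\phi(1)\le0$ and any small $m$ works.

If $5/6\le\lambda<1$, let $m_0=\sqrt{\lambda(1-\lambda)}$. Then $\phi'(m_0)=4/\pi-1>\kappa$ and $\arctan(m_0/\lambda)=\frac12\arcsin2m_0$. Therefore

$$\tfrac\pi4\phi(m_0)\ge(1-\tfrac\pi4)m_0+\tfrac23m_0^3\ge0.75\,m_0^2,\qquad \tfrac\pi4\phi(1)\le\frac{1-\lambda}{1+\lambda}\le0.66\,m_0^2.$$

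Also $\phi(1)\le4/(11\pi)<0.116$. We take $m<m_0$ with $\phi(m)$ slightly above $\phi(1)$.

*(d) An auxiliary saddle point.* Work in the space of square integrable functions with the symmetry of (i), (ii) or (iii). For $\delta\le\mu\le2\delta$ define

$$I_\mu(u)=\tfrac12\langle u,Ku\rangle+\int W(u), \tag{12}$$

where $W$ is even, $W(0)=0$, and for $u\ge0$

$$W'(u)=N(u)=\phi(\min\{u,m\})+\mu u+(u-1)_+/\delta.$$

Both $N$ and $N^{-1}$ are Lipschitz. The functional is $C^1$, and its gradient $Ku+N(u)$ has the symmetry of $u$.

We have $W\ge\mu u^2/2$ everywhere and $W\ge(\kappa+\mu)u^2/2$ for $|u|\le m$. The part $u_>=u1_{|u|>m}$ obeys $\|Ku_>\|_2\le C\|u_>\|_1\le C\|u\|_2^2/m$. It follows that

$$I_\mu(u)\ge\tfrac\mu2\|u\|_2^2-C\|u\|_2^3,$$

so a positive barrier surrounds $u=0$.

To find a point beyond the barrier, let $u_*(y)=\operatorname{sgn}\cos k_0y$ where $|\cos k_0y|>1/2$, and $u_*=0$ elsewhere. Its squared cosine coefficients are $12/(\pi n)^2$ for $n$ prime to 6, and the others vanish. For small $\delta$,

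$$W(1)\le\int_0^1\min\{0.53u,\,0.116\}\,du+\delta<0.1034.$$

Using $|\hat K(k)|\le0.582/k$ for the harmonics $n\ge5$, the mean energy density of $u_*$ is

$$\frac3{\pi^2}\sum_{\gcd(n,6)=1}\frac{\hat K(nk_0)}{n^2}+\frac23W(1)<\frac3{\pi^2}(-0.2336+0.0045)+0.0690<0. \tag{13}$$

In cases (i) and (ii) we use $u_*(|\mathbf r|)1_{|\mathbf r|<\ell}$ and $u_*(y)1_{|x|<\ell}$. Their energy per unit area tends to the same value as $\ell\to\infty$.

We now use Jeanjean's form of Struwe's monotonicity argument [14]. Let $A-\nu B$ be $C^1$ functionals on a Banach space, with $B\ge0$ and $B\to\infty$ at infinity. Suppose that for all $\nu$ in an interval of positive numbers, the mountain-pass level between two fixed points exceeds the values at both points. Then for almost every $\nu$ there is a bounded sequence along which the functional tends to that level and its gradient tends to zero.

Take $B=\|u\|_2^2/2$ and $\nu=3\delta-\mu$. For some $\mu$ we obtain a bounded sequence $u_j$ with $I_\mu(u_j)\to c>0$ and $Ku_j+N(u_j)\to0$. Set $\tilde u_j=N^{-1}(-Ku_j)$, so that $\|\tilde u_j-u_j\|_2\to0$. Concavity of $\phi$ gives

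$$\langle w,Kw+N(w)\rangle\ge(\phi'(m)-\kappa)\|w\|_2^2\qquad\text{if }|w|\le m. \tag{14}$$

If $\|Ku_j\|_\infty\le t$ along a subsequence, then $|\tilde u_j|\le m$, and Eq. (14) forces $u_j\to0$. This contradicts $c>0$. Hence $|Ku_j(\mathbf r_j)|>t$ at some points $\mathbf r_j$.

These points may be taken bounded. In case (ii) we translate in $x$. In case (i), radial symmetry gives $|Ku_j(\mathbf r)|\le C|\mathbf r|^{-1/2}\|u_j\|_2$. Along a subsequence, $u_j$ converges weakly to some $u$ and $Ku_j\to Ku$ locally uniformly. Therefore

$$Ku+N(u)=0,\qquad u\ne0.$$

By Eq. (14), $|u|>m$ on a set of positive area. The equation also gives $\|u\|_\infty\le1/(1-\delta)$, and shows that $u\to0$ in the unbounded directions of cases (i) and (ii).

*(e) From the saddle to $V$.* Clip $u$ to $[-1,1]$. In cases (i) and (ii), also set it to zero outside a large disc or strip. These changes are $O(\delta)$.

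On the set $m<|u|<1$ we have $-Ku=t\operatorname{sgn}u+O(\delta)$. Because $t=\phi(m)$, this is compatible with *both* alternatives in Eq. (9). Divide this set into fine cells that respect the symmetry and on which $u$ has one sign. In each cell replace $|u|$ by a function with the same integral that takes only the values $m$ and $1$.

As the cells are refined, the change tends weakly to zero, so the change in $Ku$ tends uniformly to zero. We obtain a function $V$ with a core of positive area that satisfies Eq. (9) with error $O(\delta)$. Since the constants in (b) do not depend on $V$, a small $\delta$ gives the required $U$.

*(f) The case $\beta=1$.* Let $f_n=u_n-(-1)^nU$ have initial size $\eta$ in $L^2\cap L^\infty$. After one step it is supported in $\Omega$. While it stays small,

$$f_{n+1}=f_n-\tilde D_nd_n,\qquad d_n=1_\Omega Lf_n.$$

The secant slope $\tilde D_n=D+O(d_n)$ lies in a compact subinterval of $(0,2/(1+\kappa))$. Hence

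$$\mathcal E(f_{n+1})\le\mathcal E(f_n)-c\|d_n\|_2^2,\qquad d_{n+1}=(1-\tilde D_n)d_n+1_\Omega K(\tilde D_nd_n).$$

Together these give $\sum_n(\|d_n\|_2^2+\|d_n\|_\infty^2)\le C\eta^2$. So in $f_{n+1}=Jf_n+O(d_n^2)$ the errors are summable in $L^2$.

The spectrum of $J$ lies in $(-1,1]$ and 1 is not an eigenvalue, so $J^n\to0$ strongly. Thus $\|f_n\|_2$ stays $O(\eta)$ and tends to zero. The relation $f_{n+1}=(1-\tilde D_n)f_n+\tilde D_nKf_n$ on $\Omega$ gives the same for $\|f_n\|_\infty$. This justifies the smallness assumption and proves Result I.

The stable states also tolerate large perturbations on a set $Y$ that has small area in every unit disc, such as a slight smoothing of the jumps. Let $\tilde u_0$ equal $u_0$ off $Y$ and the exact state on $Y$, and update $\tilde u_n$ using the averages $Ku_n$ of the true orbit. Then $\tilde u_n=u_n$ off $Y$, so $\tilde u_n$ obeys Eq. (1) with a uniformly small error. Since $M$ is Lipschitz, exponential stability keeps $\tilde u_n$ near the cycle for all time.

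We next ask how much depends on the coupling $G$. The temporal period does not.

**Result II.** *In a periodic box, let $\beta=1$ with arbitrary $\Gamma$, or let $\Gamma$ be linear with arbitrary $\beta$. Then every orbit satisfies $\sum_n\|u_{n+2}-u_n\|_2^2<\infty$, and every recurrent orbit has period one or two.*

Let $\Psi$ be an even primitive of $\Gamma^{-1}$. In the two cases define, respectively,

$$E(u,v)=\int[vLu+\Psi(v-u)],\qquad E(u,v)=\int\Big[\alpha vLu-uv+\frac{u^2+v^2}{2\beta}\Big]. \tag{15}$$

Each is bounded, symmetric in $u$ and $v$, and uniformly convex in $v$. Pointwise differentiation shows that its minimizer over $|v|\le1$ is $M(u)$. Hence, for some $c>0$,

$$E(u_n,u_{n+1})\le E(u_{n-1},u_n)-c\|u_{n+1}-u_{n-1}\|_2^2. \tag{16}$$

Summing gives the first claim. Along a recurrent orbit $E$ must be constant, which gives the second.

Period-two laws go back to Goles and Olivos, and the linear case is essentially the theorem of Marcus and Westervelt [15]. The first functional in Eq. (15) extends the law to nonlinear coupling of any strength.

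Hysteresis, in contrast, requires a superlinear coupling.

**Result III.** *Let $\beta\le1$ and $\Gamma(\xi)/\xi\le\Gamma'(0)$. Suppose the flat layer is below threshold, $\beta(1+\kappa)\Gamma'(0)<1+\beta$. Then $\|Lu_n\|_2\to0$ for every orbit in a periodic box or in $L^2(\mathbb R^2)$.*

Clipping cannot increase $\mathcal E$. Write $\Gamma(Lu)=\tilde DLu$ with $0<\tilde D\le\Gamma'(0)$. Before clipping, the map multiplies $L^{1/2}u$ by $\beta(1-L^{1/2}\tilde DL^{1/2})$. For $\beta<1$ this operator has norm uniformly below one. For $\beta=1$, expanding the square gives

$$\mathcal E(u_{n+1})\le\mathcal E(u_n)-[2-(1+\kappa)\Gamma'(0)]\,\langle Lu_n,\Gamma(Lu_n)\rangle.$$

The claim follows in both cases.

Reference [12] reports that the oscillon region narrows as $G$ becomes less nonlinear. For linear $G$ it is in fact empty. Conversely, suppose $\Gamma$ is convex for $\xi>0$ and $\Gamma(1)>1+1/\beta>(1+\kappa)\Gamma'(0)$. Then $\phi(1)<0$, and steps (b), (d) and (e) with small $m$ give stable oscillons for $\beta<1$.

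Result III also covers the values $\alpha=1.5$, $\beta=1$ used with linear $G$ in Fig. 2 of Ref. [12], because $1.5(1+\kappa)<2$. The continuum map cannot sustain stripes there. The hysteresis window in Fig. 4 of that paper also appears slightly wider than Result I allows. A larger $\kappa$ for the discretized annulus could explain both differences.

In convection, the skew-varicose instability is a long oblique wave that grows while the Eckhaus and zigzag modes are still damped [16]. It is absent here.

**Result IV.** *Let $\beta\le1$, with any $\Gamma$. Let $U(x)$ be periodic alternating stripes for which the argument of $S$ equals $\pm1$ only on a null set. Suppose that all multipliers for perturbations $f(x)$ of the same period exceed $-1$, apart from at most a simple isolated translation multiplier $-1$. Then no sufficiently long wave grows, provided that, when this multiplier is present, its Eckhaus and zigzag coefficients are positive.*

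The linearization is $\beta(1-DL)$ on the unclipped set, with $D=\Gamma'(LU)$. On Bloch waves $e^{i\mathbf p\cdot\mathbf r}f(x)$ it is self-adjoint with weight $1/D$, analytic in $\mathbf p$, and bounded above by $\beta$. Growth therefore needs a multiplier below $-1$. For small $\mathbf p$, only the translation multiplier $\Lambda(\mathbf p)$ can supply one.

Reflection in $y$ and complex conjugation show that $\Lambda$ is even in $p_x$ and $p_y$ separately. Thus

$$\Lambda(\mathbf p)=-1+c_\parallel p_x^2+c_\perp p_y^2+O(|\mathbf p|^4). \tag{17}$$

Here $c_\parallel$ and $c_\perp$ are the Eckhaus and zigzag coefficients, and the result follows.

This is the familiar argument for systems without mean flow [16]. The neutral mean height at $\beta=1$ cannot act as such a flow, because its multiplier is $+1$. Instabilities at finite wave number, such as the crossroll, are not excluded.

We come finally to the role of $F$. For $\beta>1$ the flat states $u=\pm1$ are stable and can be joined by a kink. Reference [12] suggested that the decoration of a kink is related to oscillons. We show that it can be an oscillon chain.

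**Result V.** *Take the tangent coupling, fix $\lambda$ in the interval (6), and let $U$ be the chain of Result I. For all sufficiently small $\epsilon=1-1/\beta>0$ there is a stable cycle of period two, periodic in $y$, of the form*

$$u_n=s+(-1)^nU+O(\epsilon^{5/4}). \tag{18}$$

*It equals $(-1)^nU$ on the core. It equals $\operatorname{sgn}x$ for $|x|\ge X$, where $X\sim\sqrt{10/\epsilon}$. Given $\beta'<1$ and $\epsilon$ small enough, a quench to $\beta'$ at fixed $\lambda$ makes this cycle converge to the chain.*

Let the core $Z$ lie in $|x|\le b$, with $b\ge3$. Off the core,

$$D=\Gamma'(LU)=\frac{2-\epsilon}{1+\phi'(U)}\in(1,\,1.63).$$

Let $k$ be the small root of $1-\hat K(k)=\epsilon/2$, so that $k^2\sim2\epsilon/5$. Set $X=2/k$, and now let $\Omega=\{|x|<X\}\setminus Z$. Constants below do not depend on $\epsilon$.

*(a) The chain creates a spectral gap.* If $f$ vanishes on $Z$, then

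$$\|f\|_{L^2(|x-x_0|\le3)}\le C(1+|x_0|)\,\mathcal E(f)^{1/2}, \tag{19}$$

both in the plane and over one period in $y$. Indeed, a high convolution power of $K$ is bounded below on any given disc. Cauchy–Schwarz along the steps then shows that $\mathcal E(f)$ controls $\iint_{|\mathbf r-\mathbf r'|<\ell}[f(\mathbf r)-f(\mathbf r')]^2$ for each fixed $\ell$. Taking $\mathbf r'\in Z$ proves Eq. (19) for bounded $x_0$. Comparison with local averages bounds $\|f(x+1,y)-f(x,y)\|_2$ by $C\mathcal E(f)^{1/2}$, and iteration gives all $x_0$.

Now let $f$ be supported in $\Omega$, and put $g=\sin(1.5k|x|+0.1)$, which is positive for $|x|\le X+3$. The Schur inequality gives $\langle f,Kf\rangle\le\int f^2Kg/g$. The ratio $Kg/g$ equals $\hat K(1.5k)$ for $|x|>3$ and is $1+O(k)$ for $|x|\le3$. By Eq. (19),

$$(1+Ck)\,\mathcal E(f)\ge[1-\hat K(1.5k)]\,\|f\|_2^2.$$

Since $1-\hat K(1.5k)\sim9\epsilon/8$, for small $\epsilon$ we have

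$$\mathcal E(f)\ge1.1\,\epsilon\|f\|_2^2. \tag{20}$$

*(b) The mean profile.* Minimize $\mathcal E(s)-\epsilon\int_\Omega s^2/D$ over $y$-periodic functions with $|s|\le1$, $s=0$ on $Z$, and $s=\operatorname{sgn}x$ for $|x|\ge X$. By Eq. (20) the problem is strictly convex. Its minimizer satisfies

$$s=S\Big(\frac{Ks}{1-\epsilon/D}\Big)\quad\text{on }\Omega. \tag{21}$$

Comparison with a linear ramp gives $\mathcal E(s)=O(1/X+\epsilon X)=O(\epsilon^{1/2})$. Since $|s|\le2|Ks|$ on $\Omega$, Eq. (19) gives

$$|s|\le C(1+|x|)\,\epsilon^{1/4}. \tag{22}$$

We must check that $s$ reaches $\pm1$ before the imposed boundary. For $x\ge0$ let

$$\sigma(x)=0.2+0.8\sin\big(\min\{kx-0.3,\ \pi/2\}\big).$$

This function is nondecreasing, with $\sigma(0)\approx-0.036$. On $H=\{b<x<X\}$,

$$L\sigma\le\tfrac\epsilon2(\sigma-0.2)\le\epsilon\sigma/D.$$

The first inequality holds on the rising part because $\sigma$ lies above the full sinusoid, and on the plateau because $K\sigma$ is nondecreasing. The second uses $\sigma\ge-0.2$ and $1<D<2$. So $\sigma$ is a subsolution of Eq. (21).

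By Eq. (22), $\sigma\le s$ for $b-3\le x\le b$, and the same holds for $x\ge X$. Hence $w=(\sigma-s)_+1_H$ obeys $(1-\epsilon/D)w\le Kw$. This gives $\mathcal E(w)\le\epsilon\|w\|_2^2$, so $w=0$ by Eq. (20).

The same argument applies on the left. Thus $s=\operatorname{sgn}x$ for $|x|\ge0.95X$, and $Ls=0$ for $|x|\ge X$. With Eq. (21), it follows that everywhere off the core

$$s=S(\beta[s-DLs]),\qquad |Ls|\le\epsilon|s|. \tag{23}$$

*(c) An approximate cycle.* Put $v_n=s+(-1)^nU\,1_{|x|\le\epsilon^{-1/8}}$. The discarded tail of $U$ is smaller than any power of $\epsilon$. Where $U$ is kept, $s=O(\epsilon^{1/8})$, so $|v_n|\le1$.

Off the core, $|\Gamma''(\xi)|\le C|\xi|$ in the relevant range. Up to the tail,

$$\Gamma(Lv_n)=(-1)^n\Gamma(LU)+DLs+O\big((|LU|+|Ls|)\,|Ls|^2\big).$$

By Eqs. (22) and (23) and the decay of $U$, the remainder is $O(\epsilon^{5/2})$, both uniformly and in $L^2$ over a period. Equations (4) and (23) now give, in both norms,

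$$M(v_n)=v_{n+1}+O(\epsilon^{5/2})\quad\text{on }\Omega. \tag{24}$$

Outside $\Omega$, every state within $2\epsilon^{5/4}$ of $v_n$ is mapped exactly to $v_{n+1}$. The reason is that the clipping has a fixed margin on $Z$, and a margin $\beta-1>\epsilon$ for $|x|\ge X$.

*(d) Contraction.* Take two such states whose difference $f$ is supported in $\Omega$. Their images differ by $\theta\beta1_\Omega(1-\tilde DL)f$, where $\theta\in[0,1]$ and $\tilde D$ are secant slopes of $S$ and $\Gamma$. The estimates in (c) give $\tilde D-D=O(\epsilon^{5/4})$.

By Eq. (20), the spectrum of $\beta1_\Omega(1-DL)$ is at most $\beta(1-1.1\epsilon)\le1-\epsilon/10$. It stays a fixed distance above $-1$, as in Eq. (11). The difference map therefore has norm at most $1-\epsilon/20$ in $L^2(\Omega,d^2r/D)$. Its local coefficient is at most $0.7$ in modulus.

For periodic $f_n=u_n-v_n$ supported in $\Omega$, with $\|\cdot\|_D$ the weighted norm, we obtain

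$$\|f_{n+1}\|_D\le(1-\tfrac\epsilon{20})\|f_n\|_D+C\epsilon^{5/2},$$

$$\|f_{n+1}\|_\infty\le0.7\|f_n\|_\infty+C\|f_n\|_D+C\epsilon^{5/2}.$$

The bounds $\|f_n\|_D\le\epsilon^{4/3}$ and $\|f_n\|_\infty\le\epsilon^{5/4}$ are thus preserved. On the closed set they define, $M^2$ is a contraction in $\|\cdot\|_D$. Its fixed point is the cycle (18). Since Eq. (20) also holds in the whole plane, Eq. (7) gives stability against all sufficiently small bounded perturbations.

*(e) The quench.* After the change to $\beta'$, compare the orbit with $w_n=\beta'^ns+(-1)^nU$ for $n\ge1$. The core remains clipped. Off the core, $|w_n|$ is bounded away from 1, because $s$ is small wherever $U$ is not. Since $Ls=O(\epsilon)$ there, the deviation starts at $O(\epsilon)$ and obeys

$$f_{n+1}=Jf_n+O(\epsilon+\|f_n\|_\infty^2),$$

with $J$ from Eq. (10) at $\beta'$. By Eq. (7) it remains $O(\epsilon)$. As $\beta'^n\to0$, the orbit enters the basin of the chain. This proves Result V.

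These decorations are finite-amplitude objects. At any fixed point $|\Gamma(Lu)|\le\epsilon$, and $\Gamma'=\frac\pi4(a+\Gamma^2/a)$. All its multipliers are therefore at least $\beta-(1+\beta)(\lambda/\lambda_T)(1+\epsilon^2/a^2)$, which exceeds $-1$ for small $\epsilon$. Stable decorated kinks thus exist where no stationary kink has a period-doubling instability.

In conclusion, the oscillons, chains and decorated kinks of the nearest pattern interaction model are attractors of the continuum map. The first two exist throughout the explicit interval (6). A chain pins a kink, decorates it at half the driving frequency, and survives when the kink is removed by a quench.

Some questions remain open. The lower end of the oscillon range is located only between $\lambda=0.68$ and $5/6$, and the construction does not determine the shape of the core. Result V gives no explicit upper limit on $\beta$. We have not treated the crossroll boundary or the elongation of decorations into stripes.
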